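\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
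\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Atypical orbit closures without Ax--Schanuel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a stratum of translation surfaces, or any orbit closure in it, contains finitely many maximal atypical orbit closures, and that an algorithm computes them. The finiteness goes back to Eskin, Filip and Wright, and the effective theorem is due to Baldi and Urbanik. Starting from the linearity and algebraicity of orbit closures, we partition one incidence variety according to the rank of one map, and read the orbit closures off the pieces. Neither the Ax--Schanuel theorem nor the equidistribution of sequences of orbit closures is needed. The same partition proves the geometric Zilber--Pink theorem for variations of mixed Hodge structures.
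\end{abstract}

\tableofcontents

\section{Introduction}

The group $\GL_2^+(\R)$ acts on each stratum $\Omega\cM_g(\kappa)$ of translation surfaces $(X,\omega)$. By the work of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} its orbit closures are linear in period coordinates, and by the work of Filip \cite{Fi16} they are algebraic. They are cut out by Hodge-theoretic conditions, and are called atypical when their dimension exceeds the one predicted by counting these conditions. Our aim is to show that the finiteness and computability of the maximal atypical ones follow from linearity, algebraicity and classical Hodge theory by a direct argument.

\subsection{Atypical orbit closures, after Eskin--Filip--Wright and Baldi--Urbanik}

Let $P$ be the set of zeros of $\omega$ and put $V=H^1(X,P;\C)$. Let $W\subset V$ be the kernel of the map to $H^1(X;\C)$, and $F\subset V$ the space of holomorphic forms. An orbit closure $\cN$ is modelled on a subspace $L_\cN\subset V$. We write $t=\dim(L_\cN\cap W)$ and $\dim\cN=2r+t$. The integer $r$ is the \emph{rank} of $\cN$, and the degree of the field of definition of $L_\cN$ is its \emph{degree}. We denote by $G_\cN\subset\GL(V)$ the connected algebraic monodromy group of $\cN$.

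The periods of $\cN$ lie in a smallest weakly special subvariety of a mixed Shimura variety, and this subvariety is uniformized by an open subset of the orbit $G_\cN\cdot F$. Following Filip \cite[\S5]{Fi24}, Baldi and Urbanik consider the rank $r$ bundle $E[\cN]$ of eigenforms over it. They call $\cN$ \emph{atypical} in a larger orbit closure $\cM$ if
\[
\operatorname{codim}_{E[\cM]}\cN<\operatorname{codim}_{E[\cM]}E[\cN]+\operatorname{codim}_{E[\cM]}\cM ;
\]
see \cite[Def.~6.2]{BU}. In terms of the \emph{defect}
\begin{equation}\label{eq:defect}
\delta(\cN)=\dim E[\cN]-\dim\cN=\dim (G_\cN\cdot F)-r-t,
\end{equation}
this says that $\delta(\cN)<\delta(\cM)$.

\begin{thm}[{\cite[Thms.~1.6 and 6.6]{BU}; cf.\ \cite[Thm.~1.5]{EFW}}]\label{thm:main}
Let $\cM$ be an orbit closure, for instance a component of a stratum. Then $\cM$ contains finitely many maximal atypical orbit closures, and there is an algorithm which computes them. In each stratum, all but finitely many orbit closures have rank $1$ and degree at most $2$.
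\end{thm}

Here ``maximal'' means maximal among the atypical ones. This includes the atypical orbit closures which are maximal among all strict suborbit closures. As in \cite{BU}, the algorithm takes as input equations over $\Qbar$ for $\cM$ and for the universal family on a finite cover of the stratum, and it returns equations. We prove the following more precise statement.

\begin{thm}\label{thm:sigma}
Let $T$ be a closed algebraic subvariety of a stratum. There is a finite set $\Sigma$ of orbit closures contained in $T$ such that every orbit closure $\cN\subset T$ lies in some $\cN'\in\Sigma$ with the following properties.
\begin{enumerate}
\item[(a)] $\delta(\cN')\le\delta(\cN)$.
\item[(b)] Either $\cN=\cN'$; or $\cN$ has rank $1$ and degree $1$; or $\cN$ has rank $1$, degree $2$ and codimension $2$ in $\cN'$, while $\cN'$ has rank $2$ and degree $1$.
\end{enumerate}
If $T$ is defined over $\Qbar$, one can compute such a $\Sigma$ and the defects of its members.
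\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:sigma} implies Theorem \ref{thm:main}]
Take $T=\cM$, so that $\cM\in\Sigma$. By (a), each atypical $\cN$ lies in an atypical member of $\Sigma$. The maximal atypical orbit closures are therefore exactly the maximal elements of the finite computable set $\{\cN'\in\Sigma:\delta(\cN')<\delta(\cM)\}$. The last assertion is (b), with $T$ the stratum.
\end{proof}

\subsection{The method}

Along an orbit closure $\cN$, the pair $(\omega,F)$ stays in a variety $Z_\cN$ of bounded degree. So $\cN$ lifts to the space of pairs $(x,Z)$, where $Z$ is a variety of bounded degree through $(\omega_x,F_x)$. We cut this space into finitely many pieces on which the map $(x,Z)\mapsto Z$, read in flat coordinates, has constant rank. The proof then rests on two observations.
\begin{enumerate}
\item[I.] The germ at $Z_\cN$ of the image of this map returns to itself along every loop in $\cN$. It is therefore invariant under $G_\cN$. By analytic continuation, an ideal $\fa$ of the monodromy Lie algebra of the piece, containing $\Lie G_\cN$, is everywhere tangent to the image.
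\item[II.] The Lie algebra of $G_\cN$ contains the infinitesimal symplectic transvection in the direction $\omega$.
\end{enumerate}
We arrange that on each piece this transvection lies in $\fa$ either everywhere or nowhere. A piece which contains the generic point of the lift of $\cN$ is of the first kind. A commutator identity then shows that it projects to an orbit closure $\cN'$, and a count of tangent vectors gives $\delta(\cN')\le\delta(\cN)$. The algorithm consists of computing the partition.

\subsection{Related works}

We know of two earlier proofs of finiteness. That of Eskin, Filip and Wright \cite{EFW}, preceded by work of Matheus and Wright \cite{MW}, computes the algebraic hull of the Kontsevich--Zorich cocycle and follows it along equidistributing sequences. It is not effective. That of Baldi and Urbanik \cite{BU} builds on \cite{BKU,BD}. It combines a version in families of the Ax--Schanuel theorem of \cite{BCFN} with a construction of families of weakly special subvarieties and the isolation theorem of \cite{EMM}. Their algorithm needs a further analysis, which involves searches through Hilbert schemes, endomorphism algebras of Jacobians and numerical periods. None of these steps occurs here. We share with both proofs the linearity and algebraicity theorems, and with \cite{BU} the facts on monodromy listed in \S\ref{sec:mon}. Besides elimination theory, our algorithm calls one standard routine, which finds the rational solutions of a linear differential system.

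Several ingredients are borrowed. Parameter spaces of varieties through a period point are the ``over-parametrizations'' of \cite{BU}, and the use of their monodromy to produce normal subgroups comes from \cite{MPT}; see also \cite{BT}. The defect is a standard device in this subject \cite{DR}. Observation I is an elementary relative of the mechanism behind \cite{BCFN}, available because our intersections are known in advance to be algebraic. Invariance under monodromy is also extended to the Zariski closure in \cite[\S3]{EFW}, and doing so through jets is familiar from Gromov's work \cite{Gr}. Observation II comes from Forni's spectral gap \cite{Fo}, and the commutator identity is that of Kazhdan and Margulis \cite[\S5]{De74}. The properties of $L_\cN$ and $G_\cN$ that we reprove along the way are known from \cite{Wr,AEM,Fi17,EFW}. Numerical arguments close to \S\ref{sec:count} appear in \cite{EFW,Fi24}.

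\subsection{Outline of paper}

Sections \ref{sec:mon} and \ref{sec:move} concern arbitrary variations of mixed Hodge structures and contain Observation I. Observation II is proved in \S\ref{sec:orbit}, and finiteness in \S\ref{sec:finite}. In \S\ref{sec:zp}, which is not needed for Theorem \ref{thm:main}, we recover the geometric Zilber--Pink theorem of \cite{BU}. The algorithm is in \S\ref{sec:alg}. We do not treat two further topics of \cite{BU}, namely the density of typical orbit closures and the effective form of geometric Zilber--Pink.

\section{Recap on monodromy}\label{sec:mon}

Let $\V$ be an admissible, graded-polarizable, integral variation of mixed Hodge structures on a smooth quasi-projective variety $S$. Let $(\cV,\nabla)$ be the associated algebraic bundle with regular singular connection; its Hodge filtration is algebraic. Passing to a finite \'etale cover, we assume that the monodromy on $\Gr^W\V$ is trivial modulo $3$.

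Let $Y$ be a smooth irreducible variety mapping to $S$. On the universal cover $\wt Y$ we identify all fibres of $\cV$ with one space $V$, of dimension $m$, by flat transport. Let $G_Y\subset\GL(V)$ be the Zariski closure of the monodromy, and $\fg_Y$ its complex Lie algebra. The group $G_Y$ is defined over $\Q$ and is unchanged on passing to a dense Zariski open subset of $Y$. It is connected, because the eigenvalues of each monodromy element generate a torsion-free group. For a singular $Y$, the notations $\wt Y$ and $G_Y$ refer to the smooth locus. We use three standard facts.
\begin{enumerate}
\item[(H1)] Flat sections and flat subbundles over $Y$ of tensor constructions on $\cV$ are algebraic \cite{De70}.
\item[(H2)] $G_Y$ is normal in the derived group of the generic Mumford--Tate group of $Y$ \cite[Thm.~1]{An}. In particular the radical of $G_Y$ is unipotent, and $\fg_Y$ is a mixed Hodge substructure of $\End V$ at every point of $\wt Y$.
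\item[(H3)] The Hodge filtrations at the points of $\wt Y$ lie in a single $G_Y(\C)$-orbit. This is a consequence of the theorem of the fixed part; see \cite[\S7]{GK}.
\end{enumerate}

\begin{lem}\label{lem:degree}
Let $E$ be an algebraic representation of $\GL(V)$ and put $\ell=(m^2\dim E)^{m^2}$. Let $G\subset\GL(V)$ be a connected algebraic group whose radical is unipotent. Then the closure of any $G$-orbit in $\PP(E)$ is the common zero set of forms of degree $\ell$.
\end{lem}

\begin{proof}
The group $G$ is generated by one-parameter unipotent subgroups. If a product of such subgroups is not dense in $G$, a suitable extra factor increases its dimension. So some product of $m^2$ of them is dense. The orbit closure is then the closure of the image of a polynomial map $\C^{m^2}\to E\setminus\{0\}$ of degree at most $m^2\dim E$. By B\'ezout's inequality it has degree at most $\ell$, and an irreducible projective variety of degree at most $\ell$ is cut out, as a set, by forms of degree $\ell$.
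\end{proof}

\section{Moving a subvariety}\label{sec:move}

Fix a representation $E$ of $\GL(V)$, the associated flat bundle $\mathcal E$ on $S$, and an algebraic section $\varphi$ of $\PP(\mathcal E)$. For $Y$ as above, $\varphi$ becomes a monodromy-equivariant holomorphic map $\wt Y\to\PP(E)$. Let $Z_Y$ be the Zariski closure of its image, or equivalently of the image of any nonempty open subset. It is irreducible and $G_Y$-stable. We put
\[
\delta(Y)=\dim Z_Y-\rk(\varphi|_Y),
\]
where $\rk$ is the generic rank. We call $Y$ \emph{homogeneous} if $Z_Y=\overline{G_Y\cdot\varphi(y)}$ for every $y\in\wt Y$.

\subsection{The incidence variety}

Take $\ell$ from Lemma \ref{lem:degree}. Let $\cI$ be the variety of pairs $(s,I)$, where $s\in S$ and $I\subset\Sym^\ell\mathcal E_s^*$ is a linear space of forms vanishing at $\varphi(s)$. Let $R\subset\cI$ be smooth, irreducible and locally closed. Flat transport of $I$ gives an equivariant holomorphic map
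\[
\psi:\wt R\longrightarrow\Gr(\Sym^\ell E^*)
\]
to a Grassmannian. We call $R$ \emph{regular} if $\psi$ has constant rank. In this case we set
\[
\fa_R=\{\xi\in\fg_R:\ \xi\cdot\psi(\rho)\in\im d\psi_\rho\ \text{ for all }\rho\in\wt R\}.
\]
This subspace is stable under monodromy, so it is an ideal of $\fg_R$. By (H1) it defines an algebraic subbundle of $\End\cV$ over $R$. It does not change when $R$ is replaced by a dense Zariski open subset.

The differential $d\psi$ is the second fundamental form of the tautological subbundle $I$ with respect to $\nabla$, so it is algebraic. By Noetherian induction, for any closed subvariety $T\subset S$ there is a finite partition of $\cI|_T$ into regular pieces. Fix any such partition.

Let $Y\subset T$ be an irreducible homogeneous subvariety, and let $I_Y$ be the space of forms of degree $\ell$ vanishing on $Z_Y$. Its zero set is $Z_Y$, by Lemma \ref{lem:degree}. Since $I_Y$ is $G_Y$-stable, it defines by (H1) an algebraic section $\sigma$ of $\cI$ over the smooth locus of $Y$. Some dense Zariski open subset $Y^\circ$ is sent by $\sigma$ into a single piece $R$, and we say that $Y$ \emph{belongs to} $R$. We lift $\sigma$ to a map $\wt{Y^\circ}\to\wt R$. Then $G_Y\subset G_R$, and $\psi\circ\sigma$ is constant with value $I_Y$.

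\subsection{Invariance of a germ}

\begin{lem}\label{lem:key}
If $Y$ belongs to $R$, then $\fg_Y\subset\fa_R$.
\end{lem}

\begin{proof}
By the constant rank theorem, near any $\rho\in\wt R$ the map $\psi$ is a submersion onto a germ of submanifold $\mathcal A_\rho$ at $\psi(\rho)$, and this germ is locally constant along the fibres of $\psi$. As $\sigma(\wt{Y^\circ})$ is connected and lies in one fibre, $\mathcal A=\mathcal A_{\sigma(y)}$ is independent of $y$. For $\gamma\in\pi_1(Y^\circ)$, equivariance gives $\gamma\mathcal A=\mathcal A_{\sigma(\gamma y)}=\mathcal A$.

Let $(\mathcal O,\fm)$ be the analytic local ring of the Grassmannian at $I_Y$, and $J\subset\mathcal O$ the ideal of $\mathcal A$. The group $G_Y$ fixes $I_Y$ and acts algebraically on each finite-dimensional space $\mathcal O/\fm^k$. The image of $J$ there is stable under the monodromy, hence under $G_Y$. So every $\xi\in\fg_Y$, acting as a derivation, maps $J$ into $\bigcap_k(J+\fm^k)=J$. In other words, $\xi$ is tangent to $\mathcal A$. The holomorphic section $\xi\cdot\psi$ of the vector bundle $\operatorname{coker}d\psi$ thus vanishes near $\sigma(y)$, and therefore on all of $\wt R$.
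\end{proof}

\begin{prop}\label{prop:move}
Let $Y$ belong to $R$, and let $A\subset G_R$ be a connected algebraic group whose Lie algebra $\fa$ satisfies $\fg_Y\subset\fa\subset\fa_R$. Let $b=\sigma(y)$, where $\varphi|_Y$ has maximal rank at $y$. There is a connected complex submanifold $B\subset\wt R$, containing the germ of $\sigma(\wt{Y^\circ})$ at $b$, such that
\begin{equation}\label{eq:transverse}
\varphi(B)\subset A\cdot\varphi(b)\qquad\text{and}\qquad
\fa\cdot\varphi(b)=d\varphi(T_bB)+\fg_Y\cdot\varphi(b).
\end{equation}
Moreover,
\begin{equation}\label{eq:bound}
\dim (A\cdot\varphi(b))-\dim d\varphi(T_bB)\le\delta(Y).
\end{equation}
\end{prop}

\begin{proof}
Since $\fa$ is tangent to $\mathcal A_b$, the germ at $I_Y$ of the orbit $A\cdot I_Y$ lies in $\mathcal A_b$. Its preimage under $\psi$ in a small neighbourhood of $b$ is a submanifold $B$, which submerses onto it. At a point where $\psi=aI_Y$ with $a\in A$, the definition of $\cI$ gives $\varphi\in aZ_Y\subset\overline{A\cdot\varphi(b)}$. An orbit is open in its closure, so the first assertion holds after shrinking $B$.

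Given $\xi\in\fa$, lift the curve $\exp(z\xi)I_Y$ to a curve $b(z)$ in $B$ with $b(0)=b$. Then $\exp(-z\xi)\varphi(b(z))$ lies in $Z_Y$, which coincides with $G_Y\cdot\varphi(b)$ near $\varphi(b)$. Differentiating at $z=0$ gives
\[
d\varphi(b'(0))-\xi\cdot\varphi(b)\in\fg_Y\cdot\varphi(b),
\]
and \eqref{eq:transverse} follows. Both summands in \eqref{eq:transverse} contain $d\varphi(T_yY)$, which has codimension $\delta(Y)$ in the second. This proves \eqref{eq:bound}.
\end{proof}

\section{Orbit closures and transvections}\label{sec:orbit}

\subsection{Recollections}

Let $S=\cH$ be a smooth quasi-projective finite \'etale cover of the stratum on which the zeros are labelled and $H^1(X;\Z/3)$ is trivialized. Let $\V$ be the relative cohomology. The map $\omega:\wt\cH\to V$ is a local isomorphism, given by period coordinates. Our only input from dynamics is the following.
\begin{enumerate}
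\item[(O)] The orbit closures are exactly the irreducible closed algebraic subvarieties $\cN$ such that $\omega$ is a local isomorphism from $\wt\cN$ to a subspace $L_\cN\subset V$ defined over $\R$ \cite{EM,EMM,Fi16}.
\end{enumerate}
The orbit closures in $\cH$ are the irreducible components of the preimages of those in the stratum, and they have the same rank, degree and defect. It therefore suffices to prove Theorem \ref{thm:sigma} in $\cH$.

The intersection form pulls back to an alternating form $\langle\,,\rangle$ on $V$ with kernel $W$. At each point, Deligne's bigrading is $V=F\oplus\overline F\oplus W$. The \emph{Hodge torus} consists of the operators acting on these summands by scalars $(a,b,1)$. It scales the form, and by (H2) it normalizes $\fg_Y$ at each point of $\wt Y$, for every $Y$ mapping to $\cH$.

\subsection{Transvections}

For $u,v\in V$ define endomorphisms of $V$ by
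\[
\tau_v(w)=\langle w,v\rangle v,\qquad \tau_{u,v}(w)=\langle w,u\rangle v+\langle w,v\rangle u .
\]
One checks that $\tau_{u,v}=\tau_{u+v}-\tau_u-\tau_v$ and $[\tau_u,\tau_v]=\langle v,u\rangle\tau_{u,v}$.

\begin{lem}\label{lem:span}
Let $u:U\to V$ be a holomorphic map on a connected manifold, and let $L$ be the span of its image. Suppose that $\langle L,L\rangle\ne0$. If a Lie subalgebra of $\End V$ contains $\tau_{u(p)}$ for all $p\in U$, then it contains $\tau_v$ for all $v\in L$.
\end{lem}

\begin{proof}
The holomorphic function $\langle u(p),u(q)\rangle$ is not identically zero, so it is nonzero on a dense subset of $U\times U$. The subalgebra contains $\tau_{u(p),u(q)}$ on this subset, hence everywhere. We conclude by bilinearity.
\end{proof}

\begin{defn}
A \emph{block} of $\fg_Y$ is a $\fg_Y$-stable subspace $L\subset V$ such that $\langle L,L\rangle\ne0$ and $\tau_v\in\fg_Y$ for all $v\in L$.
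\end{defn}

\begin{lem}\label{lem:block}
Distinct blocks of $\fg_Y$ are orthogonal, and $\Aut(\C)$ permutes the blocks. Each block $L$ is defined over $\R$, and $L=(L\cap F)\oplus(L\cap\overline F)\oplus(L\cap W)$ at every point of $\wt Y$.
\end{lem}

\begin{proof}
If $w$ is not orthogonal to a block $L$, the vectors $\tau_v(w)$ with $v\in L$ span $L$. So two blocks which are not orthogonal contain each other. In particular there are at most $g$ blocks. They are permuted by $\Aut(\C)$, since $\fg_Y$ and the form are defined over $\Q$. They are also permuted by the Hodge torus, which is connected and so preserves each of them. This gives the decomposition. As $\langle L,L\rangle\neq0$, there is a nonzero $\alpha\in L\cap F$. Since $\langle\alpha,\bar\alpha\rangle\ne0$, the blocks $L$ and $\overline L$ are not orthogonal, so they are equal.
\end{proof}

\subsection{The monodromy of an orbit closure}

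\begin{prop}\label{prop:tau}
Let $\cN$ be an orbit closure. Then $\tau_\omega\in\fg_\cN$ at every point of $\wt\cN$. Consequently $L_\cN$ is a block of $\fg_\cN$.
\end{prop}

\begin{proof}
The Teichm\"uller geodesic through $(X,\omega)$ stays in $\cN$. By (H3), the derivative of $F$ along it, a map $F\to V/F$, is induced by an element of $\fg_\cN$. The component $\theta$ of this element which maps $F$ to $\overline F$ and kills $\overline F\oplus W$ is an eigencomponent for the Hodge torus. So $\theta\in\fg_\cN$.

The geodesic has Beltrami differential $\bar\omega/\omega$. By the Ahlfors--Rauch variational formula (see \cite[\S2]{Fo}), after rescaling $\theta$ we have
\[
\theta(\alpha)=\text{the $L^2$-orthogonal projection of }(\alpha/\omega)\,\bar\omega\text{ to }\overline F\qquad(\alpha\in F).
\]
The map $\alpha\mapsto(\alpha/\omega)\bar\omega$ is an $L^2$-isometry sending $\omega$ to $\bar\omega$. Its value is antiholomorphic only if the meromorphic function $\alpha/\omega$ is constant. Hence $\theta(\omega)=\bar\omega$, and $\theta$ maps the $L^2$-orthogonal complement $F_0$ of $\omega$ in $F$ to $\overline{F_0}$ with norm less than $1$.

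The conjugate operator $\bar\theta$ also lies in $\fg_\cN$. The operators $\theta_k=(\theta\bar\theta)^k\theta$ satisfy $[\theta,[\bar\theta,\theta_k]]=2\theta_{k+1}$, because $\theta\theta_k=\theta_k\theta=0$. So they lie in $\fg_\cN$, and so does their limit. This limit sends $\omega$ to $\bar\omega$ and kills $F_0\oplus\overline F\oplus W$, so it is a nonzero multiple of $\tau_{\bar\omega}$. Conjugating, we get $\tau_\omega\in\fg_\cN$.

Finally, $L_\cN$ is the span of $\omega(\wt\cN)$. It is stable under monodromy and contains $\omega$ and $\bar\omega$. By Lemma \ref{lem:span} it is a block.
\end{proof}

We apply \S\ref{sec:move} to
\[
\varphi=(\omega,F)\in V\times\Gr(g,V)\subset\PP(E),\qquad E=(\C\oplus V)\otimes\textstyle\bigwedge^gV .
\]
This map is an immersion, so $\delta(Y)=\dim Z_Y-\dim Y$ for subvarieties $Y\subset\cH$.

\begin{cor}\label{cor:homog}
Every orbit closure $\cN$ is homogeneous, and $\dim Z_\cN=\dim (G_\cN\cdot F)+r$. In particular the two definitions of $\delta(\cN)$ agree.
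\end{cor}

\begin{proof}
Fix a point of $\wt\cN$. By Lemma \ref{lem:block}, the set
\[
Z=\{(v,F'):F'\in G_\cN\cdot F,\ v\in F'\cap L_\cN\}
\]
is a $G_\cN$-stable vector bundle of rank $r$ over $G_\cN\cdot F$. By (H3) it contains $\varphi(\wt\cN)$. For $\alpha\in F\cap L_\cN$, the element $\tau_{\alpha,\bar\omega}\in\fg_\cN$ preserves $F$ and sends $\omega$ to $\langle\omega,\bar\omega\rangle\alpha$. So the orbit of $(\omega,F)$ is open in $Z$. As it lies in $Z_\cN\subset\overline Z$, it is dense in $Z_\cN$.
\end{proof}

\section{Finiteness of atypical orbit closures}\label{sec:finite}

\subsection{Construction of \texorpdfstring{$\Sigma$}{Sigma}}\label{sec:constr}

On a regular piece $R$, the condition $\tau_\omega\in\fa_R$ is Zariski closed, and $\fa_R$ is unchanged by shrinking $R$. By Noetherian induction we may choose the partition of $\cI|_T$ so that
\begin{equation}\label{eq:dich}
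\text{on each piece $R$, the condition $\tau_\omega\in\fa_R$ holds everywhere or nowhere.}
\end{equation}
Let $\cM_R\subset T$ be the Zariski closure of the image of $R$, and let $L_R$ be the span of $\omega(\wt R)$. Then $L_R$ is $G_R$-stable. A nonempty open subset of $\cM_R$ lies in $L_R$ in period coordinates, so $\dim\cM_R\le\dim L_R$. We call $R$ \emph{good} if
\[
\tau_\omega\in\fa_R\text{ on }R,\qquad\langle L_R,L_R\rangle\ne0,\qquad\dim\cM_R=\dim L_R .
\]
By Lemma \ref{lem:span}, the first two conditions imply
\begin{equation}\label{eq:all}
\tau_v\in\fa_R\quad\text{for all }v\in L_R .
\end{equation}
So $L_R$ is a block of $\fg_R$, and it is defined over $\R$ by Lemma \ref{lem:block}. By the third condition, analytic continuation and (O), the variety $\cM_R$ is then an orbit closure. We define
\[
\Sigma=\{\cM_R: R\text{ is good}\}.
\]

\subsection{Proof of Theorem \ref{thm:sigma}(a)}

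Let $\cN\subset T$ be an orbit closure. By Corollary \ref{cor:homog} it belongs to some piece $R$, and then $\cN\subset\cM_R$ and $L_\cN\subset L_R$. Along the lift of $\cN$ we have $\tau_\omega\in\fg_\cN\subset\fa_R$, by Proposition \ref{prop:tau} and Lemma \ref{lem:key}. By \eqref{eq:dich}, the piece $R$ satisfies the first two conditions above, and so \eqref{eq:all} holds.

Let $A$ be the group generated by $G_\cN$ and the groups $\exp(\C\tau_v)$, $v\in L_R$. It is connected and algebraic. Its Lie algebra $\fa$ is generated by $\fg_\cN$ and the $\tau_v$, so $\fa\subset\fa_R$. Take $b$ and $B$ from Proposition \ref{prop:move}. At $b$ the vector $\omega$ is not orthogonal to $L_R$, so $\fa\cdot\omega=L_R$. Also $\fg_\cN\cdot\omega\subset L_\cN\subset d\omega(T_bB)$. Projecting \eqref{eq:transverse} to the factor $V$ therefore gives
\[
d\omega(T_bB)=L_R .
\]
Hence $\dim\cM_R=\dim L_R$, so $R$ is good, and the image of $B$ contains a nonempty open subset of $\cM_R$. By \eqref{eq:transverse} we get $Z_{\cM_R}\subset\overline{A\cdot\varphi(b)}$. Since $\dim d\varphi(T_bB)=\dim\cM_R$, inequality \eqref{eq:bound} yields $\delta(\cM_R)\le\delta(\cN)$. We take $\cN'=\cM_R$. \qed

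\subsection{Proof of Theorem \ref{thm:sigma}(b)}\label{sec:count}

We continue to work at the point $b$. Let $r,t,d$ be the rank, the dimension of $L_\cN\cap W$ and the degree of $\cN$, and let $r',t',d'$ be those of $\cN'$. For $\fg=\fg_\cN$ or $\fg_R$, let $\fg^-$ be the set of elements of $\fg$ which map $F$ to $\overline F\oplus W$ and kill $\overline F\oplus W$. Since $\fg$ is normalized by the Hodge torus, $\dim\fg^-=\dim(\fg\cdot F)$. By (H3), the orbits $G_R\cdot F$ and $G_{\cN'}\cdot F$ are both dense in the Zariski closure of the periods of $\cN'$. So (a) and \eqref{eq:defect} give
\begin{equation}\label{eq:upper}
\dim\fg_R^-/\fg_\cN^-\le(r'-r)+(t'-t).
\end{equation}

By Lemma \ref{lem:block}, the $d$ conjugates of $L_\cN$ under $\Aut(\C)$ are mutually orthogonal, and so are the $d'$ conjugates of $L_R$. Each conjugate $L'$ of $L_R$ thus contains exactly $e=d/d'$ conjugates $L_1,\dots,L_e$ of $L_\cN$. Choose an $L^2$-orthonormal basis $(\alpha_j)$ of $L'\cap F$ made of $e+1$ groups: bases of $L_1\cap F,\dots,L_e\cap F$, and $r'-er$ further vectors. Consider the following elements of $\fg_R^-$:
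\begin{itemize}
\item $\tau_{\bar\alpha_j,\bar\alpha_k}$, where $j<k$ are in different groups;
\item $\tau_{\bar\alpha_j,w}$, where $\alpha_j\in L_i$ and $w$ runs over a basis of a complement of $L_i\cap W$ in $L'\cap W$.
\end{itemize}
There are $\binom e2r^2+eru$ of them for each $L'$, where $u=(r'-er)+(t'-t)\ge0$.

Taken over all $L'$, these elements are independent modulo $\fg_\cN$. Indeed, a linear combination lying in $\fg_\cN$ preserves every $L_i$, and applying it to $\alpha_j\in L_i$ shows that all coefficients involving $j$ vanish. As the right side of \eqref{eq:upper} equals $(e-1)r+u$, we obtain
\[
\Bigl(\frac{dr}{2}-1\Bigr)(e-1)r+(dr-1)u\le0 .
\]
If $e=1$, then either $u=0$ and $\cN=\cN'$, or $d=r=1$. If $e\ge2$, both terms are nonnegative, so $dr=2$ and $u=0$. This means $d=e=2$, $r=d'=1$, $r'=2$ and $t'=t$. \qed

\section{Geometric Zilber--Pink for VMHS}\label{sec:zp}

We return to a general pair $(S,\V)$, with $S$ irreducible, and take for $\varphi$ the Hodge flag in its Pl\"ucker embedding. By (H3), every irreducible subvariety $Y$ is homogeneous. It is \emph{weakly special} if it is maximal for its monodromy group, and \emph{monodromically atypical} if in addition $\delta(Y)<\delta(S)$. For a $\Q$-group $A$ with unipotent radical $A^u$, write $A^+=A(\R)^+A^u(\C)$.

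\begin{thm}[{\cite[Thm.~7.1]{BU}}]
There is a finite set of triples $(H,D_H,A)$, with $(H,D_H)$ a Hodge subdatum of the generic Hodge datum and $A$ a normal $\Q$-subgroup of $H$ with $A/A^u$ semisimple, which has the following property. For every maximal monodromically atypical $Y\subset S$, the domain $G_Y^+\cdot\varphi(y)$ is, up to monodromy, an $A^+$-orbit in $D_H$ for one of these triples.
\end{thm}

We use one more standard fact \cite[\S5]{GK}, \cite{BBKT}, \cite[\S2.5]{BT}. Let $(H,D_H)$ be the generic Hodge datum of a smooth irreducible variety $R\to S$, and $A$ a normal $\Q$-subgroup of $H$. Then an $A^+$-orbit $D'\subset D_H$ is closed in $D_H$ and open in its $A(\C)$-orbit, and each irreducible component of $\varphi^{-1}(D')\subset\wt R$ maps onto an algebraic subvariety of $R$. These subvarieties are the components of the fibres of the quotient period map.

\begin{proof}
The statement is insensitive to finite \'etale covers, so \S\ref{sec:move} applies with $T=S$. We attach one triple to each piece $R$. Let $(H,D_H)$ be its generic Hodge datum. Let $A$ be the smallest normal subgroup of $G_R$ containing $G_Y$ for all $Y$ belonging to $R$. It is a connected $\Q$-group whose radical is unipotent, and $\Lie A\subset\fa_R$ by Lemma \ref{lem:key}.

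To see that $A$ is normal in $H$, consider the ideal of $\fg_R$ generated by one $\fg_Y$. By (H2) it is a mixed Hodge substructure at $\sigma(y)$. Its top exterior power is a rational line, fixed by $G_R$ because $G_R$ has no nontrivial characters. By the theorem of the fixed part \cite{SZ}, this line is a Hodge substructure at every point. So $H$ stabilizes the line, and hence the ideal.

Now let $Y$ be maximal monodromically atypical and belong to $R$. Take $b$ and $B$ from Proposition \ref{prop:move}, and put $D'=A^+\cdot\varphi(b)$. After shrinking, $B$ lies in an irreducible component of $\varphi^{-1}(D')$. Let $Y'\supset Y$ be the closure of the image of this component in $S$. By \eqref{eq:bound},
\[
\delta(Y')\le\dim D'-\rk(\varphi|_{Y'})\le\delta(Y)<\delta(S).
\]
Enlarging $Y'$ to a weakly special subvariety with the same monodromy does not increase $\delta$. So $Y'=Y$ by maximality, and the inequalities give $\dim Z_Y=\dim D'$. Thus $G_Y^+\cdot\varphi(b)$ is open and closed in the connected manifold $D'$, and equals it.
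\end{proof}

\section{The algorithm}\label{sec:alg}

It remains to carry out \S\ref{sec:constr} when $T$ is defined over $\Qbar$. We use elimination theory and linear algebra over function fields. We also use the algorithm of \cite{BCEW}, which returns a basis of the rational solutions of an integrable linear differential system over $\Qbar(z_1,\dots,z_n)$. It applies equally over a finite extension of this field, by restriction of scalars.

\subsection{Computing the connection}

If the input is given on another cover, we pass to $\cH$ by adjoining the zeros of $\omega$ and the $3$-torsion points of the Jacobian. Let $k$ be the function field of an irreducible subvariety of $\cH$, and $(X,\omega)$ the corresponding surface over $k$. The dual of $\cV_k$ is the de Rham cohomology $\Omega^1(X\setminus P)/d\mathcal O(X\setminus P)$ of an affine curve. One computes it by reducing pole orders with Riemann--Roch. A derivation of $k$ lifts to $\mathcal O(X\setminus P)$, and the Lie derivative along the lift is the Gauss--Manin connection \cite{KO}.

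Up to a constant, a holomorphic form $\alpha$ pairs with a class $\eta$ by $\sum_{z\in P}\operatorname{Res}_z(\eta\int_z\alpha)$. The same formula, with local primitives, gives the intersection form on classes without residues, and $\langle\,,\rangle$ is its dual. Thus $\nabla$, $\omega$, $F$ and $\langle\,,\rangle$ are given by explicit matrices over $k$. Inverting the finitely many functions by which one has divided makes them valid on a dense open subset. Repeating on the complement, we obtain them on each member of a finite partition of $T$, and with them equations for $\cI$.

\begin{lem}\label{lem:compute}
Given a smooth irreducible variety $Y\to\cH$ over $\Qbar$, one can compute $\fg_Y$ as a subspace of $\End\cV_k$, where $k=\Qbar(Y)$.
\end{lem}

\begin{proof}
Let $\GL(V)$ act on $\End V$ by left multiplication. Lemma \ref{lem:degree}, applied to $\C\oplus\End V$, gives an explicit $\ell'$ such that $G_Y$ is the zero set of the space $J$ of polynomials of degree at most $\ell'$ vanishing on it. So $G_Y$ is the stabilizer of $J$. Having no nontrivial characters, it is the stabilizer of a generator of $\bigwedge^{\dim J}J$. Hence $\fg_Y$ is the annihilator of the monodromy invariants in the fixed representation $\bigwedge^\bullet\C[\End V]_{\le\ell'}$. By (H1), these invariants are the rational horizontal sections of the associated bundle. They have a basis over $\Qbar$, since the connection is defined over $\Qbar$, and \cite{BCEW} computes it.
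\end{proof}

\subsection{End of the proof of Theorem \ref{thm:sigma}}

Start with a finite list of irreducible locally closed subvarieties partitioning $\cI|_T$, over each of which the data above are explicit. Treat each member $R$ of the list as follows, working over $k=\Qbar(R)$.
\begin{enumerate}
\item Compute $d\psi$, the Lie algebra $\fg_R$, and the decreasing sequence of $k$-subspaces
\[
\fa_0=\{\xi\in\fg_R:\xi\cdot\psi\in\im d\psi\},\qquad
\fa_{j+1}=\{\xi\in\fa_j:\nabla\xi\in\fa_j\otimes\Omega^1_k\}.
\]
After at most $m^2$ steps it stabilizes at the largest $\nabla$-stable subspace of $\fa_0$, which is $\fa_R$.
\item Remove from $R$ its singular locus, and the zeros of the denominators and nonzero minors needed to make $d\psi$ of constant rank and the chosen basis of $\fa_R$ a frame. If $\tau_\omega\notin\fa_R$ over $k$, also remove the locus where $\tau_\omega\in\fa_R$. What is left is a regular piece satisfying \eqref{eq:dich}. Partition the removed set into irreducible locally closed subvarieties and add them to the list.
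\item Compute $\cM_R$ by elimination, and $L_R$ as the span of $\omega$ and its iterated covariant derivatives. If the piece is good, output $\cM_R$ and its defect $\dim(\fg_{\cM_R}\cdot\varphi)-\dim\cM_R$.
\end{enumerate}
The varieties added in Step 2 have smaller dimension than $R$, so the procedure terminates. Its pieces form a partition as in \S\ref{sec:constr}, and its output is the corresponding set $\Sigma$. This completes the proofs of Theorems \ref{thm:sigma} and \ref{thm:main}. \qed

\end{document}
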